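\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dR}{d_{\mathrm R}}
\newcommand{\dE}{d_{\mathcal E}}
\newcommand{\db}{\bar{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Rumin Laplacian on contact spheres]
{A Pointwise Computation of the Spectrum and the Torsion\\
of the Rumin Complex on Contact Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kitaoka's formulas for the spectrum of the Rumin Laplacian and for the contact analytic torsion of the standard sphere $S^{2n+1}$. The eigenvalues are read off from a pointwise identity for one polynomial form on $\bC^{n+1}$, and no integral has to be evaluated. The torsion function then reduces to the binomial theorem.
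\end{abstract}

\maketitle

\subsection*{Introduction}

On a compact contact manifold of dimension $2n+1$, the de Rham cohomology is also computed by a smaller complex $(\cE^\bullet,\dR)$, due to Rumin \cite{Rumin-94}. Its differentials have order one, except for $D=\dR^n$, which has order two. As in \cite{Rumin-00,Kitaoka-19}, we rescale them by putting $\dE^k=|n-k|^{-1/2}\dR^k$ for $k\ne n$ and $\dE^n=D$. A contact form $\theta$ and a compatible almost complex structure determine formal adjoints, and hence the \emph{Rumin Laplacian}
\[
\Delta_\cE^k=
\begin{cases}
(\dE\dE^\dagger)^2+(\dE^\dagger\dE)^2, & k\ne n,\,n+1,\\
(\dE\dE^\dagger)^2+D^\dagger D, & k=n,\\
DD^\dagger+(\dE^\dagger\dE)^2, & k=n+1.
\end{cases}
\]

This paper concerns the unit sphere $S=S^{2n+1}\subset\bC^{n+1}$, $n\ge1$, with its standard CR structure and with $\theta=\ii(\db-\partial)|z|^2$. All forms are complex valued. Write $V(\lambda)$ for the irreducible $U(n+1)$-module of highest weight $\lambda$, and $\underline{c}_{\,l}$ for a string of $l$ entries equal to $c$. The modules occurring in $\cE^\bullet$ are of the form
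\[
\Psi_{(q,j,i,p)}=V(q,\underline{1}_{\,j},\underline{0}_{\,n-1-i-j},\underline{-1}_{\,i},-p),
\qquad i,j\ge 0,\quad i+j\le n-1;
\]
Proposition \ref{prop:decomposition} gives the exact list. Our first aim is a new proof of the following result.

\begin{theorem}[Kitaoka \cite{Kitaoka-19}]\label{thm:eigenvalues}
On every copy of $\Psi_{(q,j,i,p)}$ in $\cE^\bullet(S)$, the operator $\Delta_\cE$ is multiplication by
\[
\frac{\bigl((p+i)(q+n-i)+(q+j)(p+n-j)\bigr)^2}{4(n-i-j)^2}.
\]
\end{theorem}

Parts of this spectrum had been found by Folland \cite{Folland-72}, Julg and Kasparov \cite{Julg-Kasparov-95}, {\O}rsted and Zhang \cite{Orsted-Zhang} and Seshadri \cite{Seshadri-07}. The proof in \cite{Kitaoka-19} writes down a highest weight vector in each bidegree, differentiates these vectors, and compares their $L^2$-norms in seven cases. Five norm formulas are needed; four are taken from \cite{Orsted-Zhang} and the fifth corrects a formula there. Later work \cite{Kitaoka-harmonic,Kitaoka-26} describes how eigenforms of different degrees are related on any compact Sasakian manifold, but does not replace this computation of the eigenvalues on the sphere. Henningsen \cite{Henningsen-26} notes that the projections in $\dR$ and the operator $D$ make a purely representation-theoretic computation difficult.

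We dispense with the norm formulas altogether. By the K\"ahler identity, $\dR^\dagger$ is obtained from first derivatives by contracting with $d\theta$. We apply this to the restriction of a polynomial form $F$ which, together with its derivatives, has zero trace on $\bC^{n+1}$. The trace along the contact distribution is then minus the trace in the normal complex direction, and Euler's identity for homogeneous forms evaluates the latter. The outcome is the pair of equations \eqref{eq:key}, which determines $\dR$, $\dR^\dagger$ and $D$ at once. The restriction of $F$ is, up to a constant, one of the vectors used in \cite{Orsted-Zhang,Kitaoka-19}, and the splitting into exact and coexact vectors in \S\ref{subsec:calculation} follows \cite{Kitaoka-19,Kitaoka-harmonic}. What is new is the pointwise computation that replaces the norms.

Next, let $\zeta(\Delta^k_\cE)(s)$ be $\dim\Ker\Delta_\cE^k$ plus the sum of the $(-s)$-th powers of the positive eigenvalues, counted with multiplicity. The \emph{contact analytic torsion function} and the \emph{contact analytic torsion} \cite{Rumin-Seshadri-12,Kitaoka-19} are
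\[
\kappa_\cE(s)=\sum_{k=0}^n(-1)^{k+1}(n+1-k)\,\zeta(\Delta_\cE^k)(s),
\qquad
T_\cE=\exp\bigl(\kappa_\cE'(0)/2\bigr).
\]

\begin{theorem}[Kitaoka \cite{Kitaoka-19}]\label{thm:torsion}
With $\zeta$ denoting the Riemann zeta function, the sphere $S^{2n+1}$ has
\[
\kappa_\cE(s)=-(n+1)\bigl(1+2^{2s+1}\zeta(2s)\bigr).
\]
Consequently $\kappa_\cE(0)=0$ and $T_\cE=(4\pi)^{n+1}$.
\end{theorem}

As observed in \cite{Kitaoka-19}, most representations cancel in $\kappa_\cE$. The remaining sum is evaluated there by Weyl's dimension formula and identities for elementary symmetric polynomials, and in \cite{Kitaoka-lens} by generating functions of characters. Rumin \cite{Rumin-24} and Henningsen \cite{Henningsen-26} compute the torsion of larger classes of manifolds by index theory, without finding the whole spectrum. We use instead the classical expression of a power sum as an alternating sum of hook Schur functions \cite[Chapter I, \S3]{Macdonald}, whose short proof is included.

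Section \ref{sec:complex} fixes notation and decomposes $\cE^\bullet(S)$. Theorem \ref{thm:eigenvalues} is proved in \S\ref{sec:eigenvalues} and Theorem \ref{thm:torsion} in \S\ref{sec:torsion}. We take for granted only the basic facts on the Rumin complex and the K\"ahler identity recalled in \S\ref{sec:complex}, together with textbook representation theory of the unitary groups.

\section{The Rumin complex}\label{sec:complex}

\subsection{The Rumin complex on contact manifolds}

Let $\theta$ be a contact form, $H=\Ker\theta$, and $T$ the Reeb field. A compatible almost complex structure $J$ on $H$, extended by $JT=0$, gives the metric $g=d\theta(\cdot,J\cdot)+\theta^2$. A form is \emph{horizontal} if it is annihilated by the interior product $\Int_T$. We identify such forms with sections of $\bigwedge^\bullet H^*$. For horizontal $\psi$ put
\[
d_b\psi=d\psi-\theta\wedge\Int_Td\psi,\qquad L\psi=d\theta\wedge\psi ,
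\]
and let $\Lambda$ be the pointwise adjoint of $L$. The forms in $\Ker\Lambda$ are called \emph{primitive}. The orthogonal projection $P$ onto them annihilates the image of $L$. By Lefschetz linear algebra, primitive forms of degree greater than $n$ vanish, $L$ is an isomorphism from degree $n-1$ to degree $n+1$, and
\begin{equation}\label{eq:lefschetz}
\Lambda L\psi=(n-k)\psi\qquad\text{for primitive $\psi$ of degree $k$}.
\end{equation}

For $k\le n$, the space $\cE^k$ consists of the primitive $k$-forms, and
\begin{equation}\label{eq:differentials}
\dR=Pd_b\quad\text{on }\cE^k,\ k<n,
\qquad
D=\theta\wedge(\cL_T+d_bL^{-1}d_b)\quad\text{on }\cE^n,
\end{equation}
where $\cL_T$ is the Lie derivative. For $k>n$ one takes $\cE^k=*\,\cE^{2n+1-k}$ and $\dR=d$. These operators form a complex, and $\dR^\dagger=\pm*\dR\,*$ \cite{Rumin-94}. The rescaling factors are symmetric under $k\mapsto 2n-k$, so $\Delta_\cE$ commutes with $*$. We may therefore restrict attention to degrees $k\le n$.

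\subsection{The Rumin complex on the CR spheres}

On $S$ we have $d\theta=2\ii\sum_l dz_l\wedge d\bar z_l$, the metric $g$ is four times the round metric, and
\[
T=\frac{\ii}{2}(Z-\bar Z),\qquad\text{where}\quad Z=\sum_{l=1}^{n+1}z_l\frac{\partial}{\partial z_l}.
\]
Horizontal forms split by type, and $d_b=\partial_b+\db_b$. As on any Sasakian manifold, $\partial_b^2=\db_b^2=0$, both $\partial_b$ and $\db_b$ commute with $L$ and $\cL_T$, and the K\"ahler identity
\[
d_b^\dagger=\ii[\Lambda,\db_b-\partial_b]
\]
holds on horizontal forms \cite[\S4]{Rumin-00}. Since $d_b$ commutes with $L$, its adjoint preserves primitive forms. Hence
\begin{equation}\label{eq:adjoint}
\dR^\dagger\psi=\ii\Lambda(\db_b-\partial_b)\psi
\qquad\text{for }\psi\in\cE^k,\ k\le n.
\end{equation}

An element $\gamma\in U(n+1)$ acts on forms by $(\gamma^{-1})^*$, and this action commutes with all the operators above. Thus $\bar z_l$ has weight $e_l$ and $z_l$ has weight $-e_l$, where $(e_l)$ is the standard basis of $\mathbb Z^{n+1}$. Let $\cE^{r,t}$ denote the primitive forms of type $(r,t)$. The following decomposition is due to Julg and Kasparov \cite[\S4]{Julg-Kasparov-95}; we include the proof.

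\begin{proposition}\label{prop:decomposition}
Each $\cE^{r,t}$ with $r+t\le n$ is multiplicity free. The irreducible modules that occur are the following $\Psi_{(q,j,i,p)}$, in the types $(r,t)$ indicated.

\smallskip\noindent
Case $\mathrm{I}$: $p=q=i=j=0$. The type is $(0,0)$.

\smallskip\noindent
Case $\mathrm{II}$: $p,q\ge1$. The types are $(i,j)$, $(i+1,j)$, $(i,j+1)$ and, if $i+j\le n-2$, also $(i+1,j+1)$.

\smallskip\noindent
Case $\mathrm{III}$: $p\ge1$ and $q=j=0$, with types $(i,0)$, $(i+1,0)$; or $q\ge1$ and $p=i=0$, with types $(0,j)$, $(0,j+1)$.

\smallskip\noindent
Case $\mathrm{IV}$: $p\ge1$ and $(q,j,i)=(-1,0,n-1)$, with type $(n,0)$; or $q\ge1$ and $(p,i,j)=(-1,0,n-1)$, with type $(0,n)$.
\end{proposition}

\begin{proof}
The primitive $(r,t)$-covectors at a point of $S=U(n+1)/U(n)$ form the irreducible $U(n)$-module of highest weight $\nu=(\underline1_{\,t},\underline0_{\,n-r-t},\underline{-1}_{\,r})$. By Frobenius reciprocity and the branching rule \cite[\S8.1]{Goodman-Wallach}, $V(\lambda)$ occurs once in $\cE^{r,t}$ if
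\[
\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_n\ge\nu_n\ge\lambda_{n+1},
\]
and otherwise not at all. The inequalities for $\lambda_2,\dots,\lambda_n$ say that $V(\lambda)=\Psi_{(q,j,i,p)}$ with $r\in\{i,i+1\}$ and $t\in\{j,j+1\}$. The other two are $q\ge\nu_1$ and $p\ge-\nu_n$. The first of these is automatic for $q\ge1$, means $t=0$ for $q=0$, means $r=n$ for $q=-1$, and fails for $q<-1$. The second is symmetric to it. This gives the list.
\end{proof}

\section{The eigenvalues of the Rumin Laplacian}\label{sec:eigenvalues}

\subsection{Restriction of forms from $\bC^{n+1}$}

For a form $G$ on $\bC^{n+1}$, let $G_H$ be the horizontal form on $S$ obtained by restricting $G$ to $H$. This operation preserves types. Put
\[
\tr G=\sum_{l=1}^{n+1}\Int_{\partial/\partial\bar z_l}\Int_{\partial/\partial z_l}G .
\]

\begin{lemma}\label{lem:restriction}
For every smooth form $G$ on $\bC^{n+1}$,
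\begin{align}
d_bG_H&=(dG)_H-L(\Int_TG)_H,\label{eq:res-d}\\
\Lambda G_H&=\frac{\ii}{2}\bigl(\Int_{\bar Z}\Int_ZG-\tr G\bigr)_H .\label{eq:res-Lambda}
\end{align}
\end{lemma}

\begin{proof}
The pullback of $G$ to $S$ is $G_H+\theta\wedge(\Int_TG)_H$. Applying $d$ and restricting to $H$ gives \eqref{eq:res-d}.

At a point of $S$, complete $Z$ to a unitary basis $Z_1,\dots,Z_n,Z$ of $\bC^{n+1}$. Then $Z_1,\dots,Z_n$ span $H^{1,0}$, and $\Lambda=-\frac{\ii}{2}\sum_{l\le n}\Int_{\bar Z_l}\Int_{Z_l}$. Computing $\tr G$ in this basis gives \eqref{eq:res-Lambda}.
\end{proof}

\subsection{Highest weight vectors}

Fix $(q,j,i,p)$ in Case I, II or III, and let $\lambda$ be the highest weight of $\Psi_{(q,j,i,p)}$. Set
\[
a=p+i,\quad b=q+j,\quad m=n-i-j,\qquad
\alpha=\frac{a(b+m)}{2m},\quad \beta=\frac{b(a+m)}{2m}.
\]
The number in Theorem \ref{thm:eigenvalues} is $\mu^2$, where $\mu=\alpha+\beta$.

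\begin{lemma}\label{lem:key}
There is a nonzero highest weight vector $\phi\in\cE^{i,j}$ of weight $\lambda$ such that $u=\partial_b\phi$ and $v=\db_b\phi$ are primitive, $\cL_T\phi=\ii(\alpha-\beta)\phi$, and
\begin{equation}\label{eq:key}
d_bu=\chi-\ii\alpha L\phi,\qquad d_bv=-\chi+\ii\beta L\phi
\end{equation}
for a primitive form $\chi$ of type $(i+1,j+1)$.
\end{lemma}

\begin{proof}
Let $F=F'\wedge F''$, where
\begin{align*}
F'&=\Int_Z\bigl(z_{n+1}^{p-1}\,dz_{n+1-i}\wedge\dots\wedge dz_{n+1}\bigr),\\
F''&=\Int_{\bar Z}\bigl(\bar z_1^{\,q-1}\,d\bar z_1\wedge\dots\wedge d\bar z_{j+1}\bigr),
\end{align*}
with the convention that $F'=1$ if $p=0$ and $F''=1$ if $q=0$. The forms in parentheses are highest weight vectors, and $Z,\bar Z$ are invariant. So $F$ is a highest weight vector of weight $\lambda$. It does not vanish where $z_1z_{n+1}\neq0$. It is annihilated by $\Int_Z$ and $\Int_{\bar Z}$, and along $S$ the vectors $Z,\bar Z$ span a complement of $H\otimes\bC$. Hence $\phi:=F_H$ is nonzero.

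The form $F'$ is holomorphic and homogeneous of degree $a$ in $(z,dz)$, while $F''$ is antiholomorphic and homogeneous of degree $b$. Thus $\cL_T\phi=\frac{\ii}{2}(a-b)\phi=\ii(\alpha-\beta)\phi$, and Cartan's formula gives
\begin{gather*}
\Int_Z\partial F=aF,\qquad \Int_{\bar Z}\db F=bF,\qquad
\Int_{\bar Z}\partial F=\Int_Z\db F=0,\\
\Int_{\bar Z}\Int_Z\db\partial F=-abF .
\end{gather*}
Equation \eqref{eq:res-d} for $G=F$ shows that $u=(\partial F)_H$ and $v=(\db F)_H$. For $G=\partial F$ and $G=\db F$ it gives
\begin{equation}\label{eq:du-dv}
d_bu=(\db\partial F)_H-\frac{\ii a}{2}L\phi,\qquad
d_bv=-(\db\partial F)_H+\frac{\ii b}{2}L\phi .
\end{equation}

Since $j+1<n+1-i$, the forms $F'$ and $F''$ involve disjoint sets of indices. Therefore $\tr$ annihilates $F$, $\partial F$, $\db F$ and $\db\partial F$. By \eqref{eq:res-Lambda}, the forms $\phi,u,v$ are primitive and $\Lambda(\db\partial F)_H=-\frac{\ii}{2}ab\,\phi$. As $\Lambda L\phi=m\phi$ by \eqref{eq:lefschetz}, the form
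\[
\chi:=(\db\partial F)_H+\frac{\ii ab}{2m}L\phi
\]
is primitive. Substituting it into \eqref{eq:du-dv} yields \eqref{eq:key}.
\end{proof}

\subsection{Calculation of the eigenvalues}\label{subsec:calculation}

We now prove Theorem \ref{thm:eigenvalues}. By equivariance, it suffices to compute $\Delta_\cE$ on the space $X$ of highest weight vectors of weight $\lambda$ in $\bigoplus_{k\le n}\cE^k$. The forms $\phi,u,v,\chi$ all lie in $X$.

\medskip\noindent
{\bf Cases I--III.}
Put $w=\beta u-\alpha v$. Since $\partial_bu=\db_bv=0$, equations \eqref{eq:key}, \eqref{eq:adjoint} and \eqref{eq:lefschetz} give
\begin{equation}\label{eq:first}
\dR^\dagger\phi=0,\qquad \dR^\dagger u=m\alpha\phi,\qquad
\dR^\dagger v=m\beta\phi,\qquad \dR^\dagger w=0 .
\end{equation}
Applying $\db_b$ to the first equation of \eqref{eq:key} and $\partial_b$ to the second, we get $\db_b\chi=\ii\alpha Lv$ and $\partial_b\chi=\ii\beta Lu$. Hence
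\begin{equation}\label{eq:second}
\dR^\dagger\chi=(m-1)w\qquad\text{if }m\ge2 .
\end{equation}
If $m=1$, then $\chi$ is primitive of degree $n+1$, so $\chi=0$. Finally, \eqref{eq:key} gives
\begin{equation}\label{eq:dw}
d_bw=\mu\chi-2\ii\alpha\beta L\phi .
\end{equation}

By \eqref{eq:first}, $u\ne0$ when $p\ge1$, and $v\ne0$ when $q\ge1$. By \eqref{eq:second}, $\chi\ne0$ when $p,q\ge1$ and $m\ge2$. So each type listed in Proposition \ref{prop:decomposition} contains one of these nonzero vectors. It follows that $X$ is spanned by $\phi$ in Case I, by $\phi$ and $\dR\phi=u+v$ in Case III, and by $\phi$, $\dR\phi$, $w$, $\chi$ in Case II.

Suppose that $\xi\in\cE^k$, $k<n$, satisfies $\dE^\dagger\xi=0$ and $\dE^\dagger\dE\xi=\mu\xi$. Since $\dE^2=0$, the operator $\Delta_\cE$ then acts by $\mu^2$ on both $\xi$ and $\dE\xi$. This applies to $\xi=\phi$, because \eqref{eq:first} gives
\[
\dE^\dagger\dE\phi=\frac1m\,\dR^\dagger(u+v)=\mu\phi .
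\]
Cases I and III are now settled. In Case II with $m\ge2$ it also applies to $\xi=w$, because $\dR w=\mu\chi$ by \eqref{eq:dw}, and so \eqref{eq:second} gives
\[
\dE^\dagger\dE w=\frac{\mu}{m-1}\,\dR^\dagger\chi=\mu w .
\]

It remains to treat $w$ in Case II with $m=1$. Here $w\in\cE^n$, and $\Delta_\cE w=D^\dagger Dw$ lies in the plane spanned by $u$ and $v$. Both $w$ and $D^\dagger Dw$ are orthogonal to $\dR\phi=u+v$, since $\dR^\dagger w=0$ and $D\dR=0$. Thus $w$ is an eigenvector, with eigenvalue $\|Dw\|^2/\|w\|^2$. By \eqref{eq:differentials} and \eqref{eq:dw},
\[
Dw=\ii\theta\wedge\bigl((\alpha-\beta)w-2\alpha\beta(u+v)\bigr)
=-\ii\mu\,\theta\wedge(\beta u+\alpha v).
\]
The forms $u$ and $v$ have different types and are therefore orthogonal. So $\|\beta u+\alpha v\|=\|w\|$, and the eigenvalue is again $\mu^2$.

\medskip\noindent
{\bf Case IV.}
By complex conjugation we may assume $q=-1$. Then $X$ is the line spanned by $\phi=F'_H$, with $F'$ as above but with $i$ replaced by $n$. By \eqref{eq:res-d}, $d_b\phi=(\partial F')_H$, which vanishes because it has type $(n+1,0)$. Hence $\dR^\dagger\phi=0$ and
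\[
D\phi=\theta\wedge\cL_T\phi=\frac{\ii}{2}(p+n)\,\theta\wedge\phi .
\]
The eigenvalue is $(p+n)^2/4$. This is the value of the formula in Theorem \ref{thm:eigenvalues} at $(q,j,i)=(-1,0,n-1)$, and the proof is complete. \qed

\section{Proof of Theorem \ref{thm:torsion}}\label{sec:torsion}

The dimension of $\Psi_{(q,j,i,p)}$ grows polynomially in $p,q$, and its eigenvalue is at least $(p+q)^2/4$. For large $\operatorname{Re}s$ the series therefore converge absolutely, and we may sum one representation at a time. Let $c_k=(-1)^{k+1}(n+1-k)$ be the coefficient of degree $k$ in $\kappa_\cE$. Note that $c_{n+1}=0$.

Case I contributes $c_0=-(n+1)$. A representation in Case II has total coefficient $c_k+2c_{k+1}+c_{k+2}=0$, where $k=i+j$. Cases III and IV together consist of the modules $V(q,\underline1_{\,j},\underline0_{\,n-j})$, with $q\ge1$ and $0\le j\le n$, and their duals. Each of these has eigenvalue $(q+j)^2/4$ and total coefficient $c_j+c_{j+1}=(-1)^{j+1}$. Collecting the terms with $q+j=N$, we obtain
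\[
\kappa_\cE(s)=-(n+1)-2\sum_{N\ge1}\Bigl(\frac N2\Bigr)^{-2s}
\sum_{j=0}^{\min(n,N-1)}(-1)^j\dim V(N-j,\underline1_{\,j},\underline0_{\,n-j}).
\]

We claim that the inner sum equals $n+1$. The dimension in it is the number of semistandard tableaux with entries in $\{1,\dots,n+1\}$ whose shape is the hook with $N$ boxes, $j$ of them below the corner \cite[\S8.1]{Goodman-Wallach}. Fix the multiset of the $N$ entries, and suppose it has $\ell$ distinct values. The smallest value occupies the corner, and the tableau is determined by choosing which $j$ of the other $\ell-1$ values lie below it. So the multiset contributes $\sum_j(-1)^j\binom{\ell-1}{j}$, which is $1$ for $\ell=1$ and $0$ otherwise. Exactly $n+1$ multisets have $\ell=1$, which proves the claim.

Therefore $\kappa_\cE(s)=-(n+1)\bigl(1+2^{2s+1}\zeta(2s)\bigr)$, first for large $\operatorname{Re}s$ and then by meromorphic continuation. From $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$ we get $\kappa_\cE(0)=0$ and
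\[
\kappa_\cE'(0)=-4(n+1)\bigl(\zeta(0)\log2+\zeta'(0)\bigr)=2(n+1)\log4\pi .
\]
Hence $T_\cE=(4\pi)^{n+1}$. \qed

\end{document}
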